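# A SHORT PROOF OF THE UNIFORM FUNCTIONAL LAW OF THE LOGARITHM FOR THE LOCAL EMPIRICAL PROCESS

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of Mason's uniform functional law of the logarithm for the local empirical process. An orthogonal projection reduces the law to a scalar upper bound and a finite-dimensional lower bound, both of which are derived from Laplace transforms. The argument needs no chaining, no concentration inequality for suprema, no Gaussian approximation and no large deviation principle in a function space.

**1. Introduction.** Let $Z,Z_1,Z_2,\ldots$ be i.i.d. random vectors in $\mathbb R^d$ with Lebesgue density $f$. A kernel $K$ and a sequence $h_n\to0$ determine the density estimator

$$f_n(z)=(nh_n)^{-1}\sum_{i=1}^nK(h_n^{-1/d}(z-Z_i)).$$

Stute (1982a, b, 1984) found the exact almost sure size of the oscillations of the empirical process. He deduced, under regularity conditions, that on suitable compact sets $J$,

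$$\lim_{n\to\infty}\sup_{z\in J}\frac{\sqrt{nh_n}\,|f_n(z)-Ef_n(z)|}{\sqrt{2f(z)\log(1/h_n)}}=\|K\|_2\qquad\text{a.s.}\tag{1.1}$$

Deheuvels and Mason (1992) went on to describe the shape of these oscillations in dimension one. Using the Komlós–Major–Tusnády approximation, they showed that the normalized increment functions of the uniform empirical process asymptotically fill out Strassen's set. Einmahl and Mason (2000) and Giné and Guillou (2002) later obtained laws of the type (1.1) from the theory of empirical processes indexed by functions.

Mason (2004) brought these two lines together in a uniform functional law of the logarithm (UFLL), in which $K$ ranges over a whole class of functions. His proof establishes a uniform large deviation principle in a function space. It rests on the inequality of Talagrand (1994), a moment bound of Einmahl and Mason (2000), the Gaussian approximation of Zaitsev (1987) and the large deviation theorems of Arcones (2003, 2004). It also requires a Poissonization lemma and a generalized Ottaviani inequality. Varron (2008) used the same tools to make the law uniform in the bandwidth. These are the only proofs of the general UFLL known to us.

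We shall prove Mason's theorem in full without any of these tools. The main observation concerns his condition $\log(1/h_n)/\log\log n\to\infty$. Under it, a net whose mesh is a negative power of $\log n$ is small enough that a union bound over it retains the sharp constant. The error in passing to such a net is then so small that a crude symmetrization bound disposes of it. The steps, and the earlier work behind them, are as follows.

1. Exponential tilting, as in the lower bound of the Gärtner–Ellis theorem [Dembo and Zeitouni (1998), Section 2.3].
2. Poissonization on disjoint cubes, as in Deheuvels and Mason (1992) and Mason (2004). We return to a fixed sample size by the familiar device of conditioning, at the cost of a factor of order $\sqrt n$ [Mitzenmacher and Upfal (2005), Section 5.4].
3. Symmetrization with one covering, due to Vapnik and Chervonenkis (1971). Our Lemma 1 is a bound of known type, close to Theorem II.37 of Pollard (1984). Its proof carries a negative quadratic term through the symmetrization, as do Wegkamp (2003) and Liang, Rakhlin and Sridharan (2015).
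4. Bernstein's bound on a net, with a separate estimate of the remainder, as in Einmahl and Mason (2000) and Giné and Guillou (2002).
5. Passage from scalar to functional laws by finite rank projections, an idea from the law of the iterated logarithm [Finkelstein (1971) and Kuelbs (1976)].

Our contribution is the way these classical steps are combined. Beyond elementary inequalities and the Borel–Cantelli lemma, we quote only Doob's maximal inequality and the independence of a Poisson process on disjoint sets. Section 2 contains the theorem, Section 3 two illustrations and Section 4 the proof.

**2. Main results.** Put $I^d=[-1/2,1/2]^d$. Let $\mathcal G$ be a nonempty class of measurable functions on $\mathbb R^d$ that vanish off $I^d$ and are bounded in absolute value by $\kappa>0$. Let $\mathcal F$ be a class of measurable functions with the following properties:

(F.i) $x\mapsto g(z-\lambda x)$ belongs to $\mathcal F$ whenever $g\in\mathcal G$, $z\in\mathbb R^d$ and $\lambda\ge1$;

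(F.ii) every member of $\mathcal F$ is the pointwise limit of a sequence from a fixed countable subclass of $\mathcal F$;

(F.iii) there are $C_0,\nu_0>0$ such that, for every probability measure $Q$ and $0<\varepsilon<1$, at most $C_0\varepsilon^{-\nu_0}$ balls of $L_2(Q)$-radius $\kappa\varepsilon$ suffice to cover $\mathcal F$.

Truncation at $\pm\kappa$ preserves (F.i–iii), so we take $\mathcal F$ to be bounded by $\kappa$ as well. The constants $0<h_n<1$ are to satisfy:

(H.i) $h_n\searrow0$ and $nh_n\nearrow\infty$;

(H.ii) $nh_n/\log(1/h_n)\to\infty$;

(H.iii) $\log(1/h_n)/\log\log n\to\infty$.

For bounded measurable $u$ and $g$, write

$$\mu(u)=Eu(Z),\qquad T_n(u)=\sum_{i=1}^n\{u(Z_i)-\mu(u)\},\qquad g_{n,z}(x)=g(h_n^{-1/d}(z-x)).$$

Where $f(z)>0$, the normalized local empirical process is

$$L_n(z,g)=\frac{T_n(g_{n,z})}{b_n\sqrt{f(z)}},\qquad b_n=\sqrt{2nh_n\log(1/h_n)}.\tag{2.1}$$

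It is linear in $g$. For vectors of functions we apply this notation coordinatewise.

Let $(\cdot,\cdot)$ and $\|\cdot\|_2$ be the inner product and norm of $L_2(I^d)$, and let $G_2(I^d)$ be the closed span of $\mathcal G$ in this space. The limit set is

$$\mathcal S_0=\{\varphi_\xi:\xi\in G_2(I^d),\ \|\xi\|_2\le1\},\qquad\text{where }\varphi_\xi(g)=(g,\xi),\ g\in\mathcal G.\tag{2.2}$$

Give the bounded functions on $\mathcal G$ the norm $\|\psi\|_{\mathcal G}=\sup_{g\in\mathcal G}|\psi(g)|$. In this norm, $B_\varepsilon(\vartheta)$ and $\mathcal S_0^\varepsilon$ denote the open $\varepsilon$-neighborhoods of $\vartheta$ and $\mathcal S_0$. Finally, $J\subset\mathbb R^d$ is a compact set with nonempty interior, and $J_\gamma$ is its closed Euclidean $\gamma$-neighborhood.

THEOREM 1 [Mason (2004)]. *Assume* (F.i–iii) *and* (H.i–iii), *and let $f$ be continuous and positive on $J_\gamma$ for some $\gamma>0$. With probability* 1, *every $\varepsilon>0$ admits an $n(\varepsilon)$ such that, for all $n\ge n(\varepsilon)$:*

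(a) *$\{L_n(z,\cdot):z\in J\}\subset\mathcal S_0^\varepsilon$;*

(b) *for each $\vartheta\in\mathcal S_0$ there is a $z_n\in J$ with $L_n(z_n,\cdot)\in B_\varepsilon(\vartheta)$.*

REMARK 1. Mason also assumes that translations and dilations act $L_2$-continuously, uniformly over $\mathcal G$; these are his conditions (G.i–ii). We never use them. They are in fact automatic, because $\mathcal G$ is totally bounded in $L_2$ (see Section 4.3).

**3. Examples.** In both examples $f$, $J$ and $h_n$ are as in Theorem 1.

EXAMPLE 1. Let $\mathcal G=\{K\}$ satisfy the conditions of Section 2, with $\|K\|_2>0$. Then $\mathcal S_0$ is identified with the interval $[-\|K\|_2,\|K\|_2]$, and

$$L_n(z,K)=\sqrt{nh_n}\,\{f_n(z)-Ef_n(z)\}/\sqrt{2f(z)\log(1/h_n)}.$$

By Theorem 1, the set $\{L_n(z,K):z\in J\}$ converges almost surely to this interval in the Hausdorff metric. In particular, (1.1) holds.

EXAMPLE 2. Let $\mathcal F$ consist of the indicators of all compact rectangles with sides parallel to the axes, and let $\mathcal G$ consist of those supported in $I^d$. Condition (F.i) is clear, and (F.ii) follows by approximating from outside with rational rectangles. Rectangles form a Vapnik–Chervonenkis class, so (F.iii) holds [van der Vaart and Wellner (1996), Section 2.6]. For $d=1$ and $Z$ uniform on $[0,1]$, restricting to the intervals $[t,1/2]$ gives the law of Deheuvels and Mason (1992) on compact subintervals of $(0,1)$.

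**4. Proofs.** The hypotheses of Theorem 1 are in force throughout. We write $\ell_n=\log(1/h_n)$ and use $|\cdot|$ for the Euclidean norm. The letter $C$ denotes finite nonrandom constants that may change from line to line.

On $J_\gamma$ the density $f$ is uniformly continuous and bounded away from $0$ and $\infty$. Hence, uniformly over $z\in J$ and bounded measurable $g$ vanishing off $I^d$,

$$\mu(g_{n,z}^2)=h_n\int_{I^d}g^2(y)f(z-h_n^{1/d}y)\,dy=h_nf(z)\|g\|_2^2\,(1+o(1)).\tag{4.1}$$

Condition (H.ii) and the bound $\log n=\ell_n+\log(nh_n)\le\ell_n+\sqrt{nh_n}$ give

$$\ell_n=o(b_n)\qquad\text{and}\qquad\log n=o(b_n).\tag{4.2}$$

We shall also use Taylor's formula in the form

$$\tfrac12x^2e^{-|x|}\le e^x-1-x\le\tfrac12x^2e^{|x|}.\tag{4.3}$$

4.1. *A finite-dimensional lower bound.*

PROPOSITION 1. *Let $w=(w_1,\ldots,w_q)$ be a vector of bounded measurable functions that vanish off $I^d$ and are orthonormal in $L_2(I^d)$. Then, with probability* 1,

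$$\lim_{n\to\infty}\ \sup_{a\in\mathbb R^q,\,|a|\le1}\ \inf_{z\in J}|L_n(z,w)-a|=0.$$

PROOF. Fix $a$ with $|a|<1$, and take any $\delta>0$ so small that

$$2\rho:=1-|a|^2-2\sqrt q\,\delta>0.$$

Set $B=\{y\in\mathbb R^q:\max_j|y_j-a_j|<\delta\}$. The closed unit ball has arbitrarily fine finite nets inside the open unit ball. It therefore suffices to show that, almost surely for all large $n$, some $z\in J$ has $L_n(z,w)\in B$.

Let $\eta_n$ be a Poisson variable of mean $n$, independent of the sample, and put

$$\Pi_n(z)=\frac1{b_n\sqrt{f(z)}}\Big\{\sum_{i=1}^{\eta_n}w_{n,z}(Z_i)-n\mu(w_{n,z})\Big\}.$$

Conditioning on $\eta_n$ shows that, for bounded $u$,

$$E\exp\Big(\sum_{i=1}^{\eta_n}u(Z_i)-n\mu(u)\Big)=\exp\big(n\mu(e^u-1-u)\big).$$

For fixed $c\in\mathbb R^q$ take $u=2\ell_n(c\cdot w)_{n,z}/(b_n\sqrt{f(z)})$, which tends to zero uniformly by (4.2). From (4.1) and (4.3) we get

$$E\exp(2\ell_n\,c\cdot\Pi_n(z))=\exp\big(\ell_n(|c|^2+o(1))\big).\tag{4.4}$$

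Here and in the rest of this proof, $o(1)$ is uniform in $z\in J$.

If $y\notin B$, then $c\cdot(y-a)\ge\delta^2$ for one of the $2q$ vectors $c$ of length $\delta$ along the coordinate axes. Summing over these vectors and using (4.4),

$$\begin{aligned}E\big[e^{2\ell_na\cdot\Pi_n(z)}1\{\Pi_n(z)\notin B\}\big]&\le\sum_cE\exp\big(2\ell_n\{(a+c)\cdot\Pi_n(z)-c\cdot a-\delta^2\}\big)\\&=2q\exp\big(\ell_n(|a|^2-\delta^2+o(1))\big).\end{aligned}$$

This is negligible compared with (4.4) at $c=a$. Consequently

$$E\big[e^{2\ell_na\cdot\Pi_n(z)}1\{\Pi_n(z)\in B\}\big]=\exp\big(\ell_n(|a|^2+o(1))\big).$$

Since $a\cdot y\le|a|^2+\sqrt q\,\delta$ on $B$, it follows that, for large $n$ and all $z\in J$,

$$P\{\Pi_n(z)\in B\}\ge\exp\big(-\ell_n(|a|^2+2\sqrt q\,\delta+o(1))\big)\ge h_n^{1-\rho}.\tag{4.5}$$

The set $J$ contains a cube. So for some $c_0>0$ and all large $n$, it contains at least $c_0/h_n$ points $z_i$ for which the cubes $z_i+h_n^{1/d}I^d$ are disjoint. The points $Z_1,\ldots,Z_{\eta_n}$ form a Poisson process, and thus the vectors $\Pi_n(z_i)$ are independent. On $\{\eta_n=n\}$ they equal the $L_n(z_i,w)$, and $P\{\eta_n=n\}\ge1/(3\sqrt n)$ by Stirling's formula. Hence (4.5) gives

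$$\begin{aligned}P\{L_n(z_i,w)\notin B\text{ for all }i\}&\le3\sqrt n\prod_iP\{\Pi_n(z_i)\notin B\}\\&\le3\sqrt n\exp(-c_0h_n^{-\rho}).\end{aligned}$$

By (H.iii), $h_n^{-\rho}\ge(\log n)^2$ for large $n$. The last bound is therefore summable, and the Borel–Cantelli lemma finishes the proof. $\square$

4.2. *A scalar upper bound.* For an integer $m\ge1$ put

$$\mathcal G_m=\Big\{\sum_{j=1}^ma_jg_j:g_j\in\mathcal G,\ |a_j|\le m\Big\},$$

and form $\mathcal F_m$ from $\mathcal F$ in the same way.

PROPOSITION 2. *For each $m$, with probability* 1,

$$\limsup_{n\to\infty}\ \sup_{z\in J}\ \sup_{g\in\mathcal G_m}\{|L_n(z,g)|-\|g\|_2\}\le0.$$

The class $\mathcal F_m$ is bounded by $M=m^2\kappa$ and is closed under multiplication by numbers in $[-1,1]$. It satisfies (F.ii), as one sees by using rational coefficients. By (F.i), it contains $g_{n,z}$ for every $g\in\mathcal G_m$. It also has the following covering property, with $A$ and $\nu$ depending only on $m,\kappa,C_0,\nu_0$:

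(N) For every probability measure $Q$ and $0<\varepsilon\le1$, each subclass of $\mathcal F_m$ contains an $\varepsilon$-net of itself in $L_2(Q)$ with at most $A\varepsilon^{-\nu}$ members.

To see this, approximate each of the $m$ functions within $\varepsilon/(4m^2)$ by (F.iii), and each coefficient within $\varepsilon/(4m\kappa)$. This covers $\mathcal F_m$ by at most $A\varepsilon^{-\nu}$ balls of radius $\varepsilon/2$. Now choose a member of the subclass from each ball that meets it.

4.2.1. *A symmetrization inequality.* The next lemma does not involve the bandwidth.

LEMMA 1. *For each $m$ there is a constant $C$ such that, with probability* 1, *for all large $n$ and all $u\in\mathcal F_m$,*

$$|T_n(u)|\le C\big(\sqrt{n\mu(u^2)\log n}+\log n\big).\tag{4.6}$$

PROOF. Put $t_0=1/(8M)$ and $\mathcal V=t_0\mathcal F_m$. This class is bounded by $1/8$ and satisfies (N) with another constant $A'$ in place of $A$. Consider

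$$W_n=\sup_{v\in\mathcal V}\{T_n(v)-8n\mu(v^2)\}.$$

By (F.ii) and bounded convergence, the supremum is unchanged if it is restricted to a suitable countable class $\mathcal V_0\subset\mathcal V$. In particular, $W_n$ is measurable.

Let $(Z_i')$ be an independent copy of $(Z_i)$. Exchange $Z_i$ and $Z_i'$ with probability $1/2$, independently for each $i$, and call the resulting pair $(X_i,Y_i)$. The exchanges leave the joint law of the pairs unchanged. Define

$$\Delta_v(x,y)=v(x)-v(y)-8v^2(y).$$

Then $T_n(v)-8n\mu(v^2)$ is the conditional expectation of $\sum_{i\le n}\Delta_v(Z_i,Z_i')$ given $(Z_i)$. By Jensen's inequality,

$$Ee^{W_n}\le E\exp\Big(\sup_{v\in\mathcal V_0}\sum_{i=1}^n\Delta_v(X_i,Y_i)\Big).\tag{4.7}$$

Fix the $2n$ points $Z_i,Z_i'$, $i\le n$. Let $Q$ be their empirical measure, and let $E_*$ denote expectation over the exchanges. Choose a $1/n$-net of $\mathcal V_0$ in $L_2(Q)$ with at most $A'n^\nu$ members. It does not depend on the exchanges. Since

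$$|\Delta_v(x,y)-\Delta_{v'}(x,y)|\le|v-v'|(x)+3|v-v'|(y),$$

replacing $v$ by a nearest member $v'$ of the net changes the sum in (4.7) by at most $6n\int|v-v'|\,dQ\le6$.

For a single $v$, write $\alpha=v(Z_i)$ and $\beta=v(Z_i')$. Then

$$\begin{aligned}E_*e^{\Delta_v(X_i,Y_i)}&=\tfrac12\big(e^{\alpha-\beta-8\beta^2}+e^{\beta-\alpha-8\alpha^2}\big)\\&=e^{-4(\alpha^2+\beta^2)}\cosh\big((\alpha-\beta)(1+4\alpha+4\beta)\big)\le1,\end{aligned}$$

because $|1+4\alpha+4\beta|\le2$, $\cosh x\le e^{x^2/2}$ and $(\alpha-\beta)^2\le2(\alpha^2+\beta^2)$. Multiplying over $i$ and summing over the net, we obtain from (4.7) that

$$Ee^{W_n}\le e^6A'n^\nu.$$

By Markov's inequality and the Borel–Cantelli lemma, almost surely $W_n\le(\nu+2)\log n$ for all large $n$. If $u\in\mathcal F_m$ and $0<t\le t_0$, then $\pm tu\in\mathcal V$, so for these $n$,

$$|T_n(u)|\le8tn\mu(u^2)+(\nu+2)t^{-1}\log n.$$

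Take $t=\min\{t_0,(\log n/(n\mu(u^2)))^{1/2}\}$, with $t=t_0$ if $\mu(u^2)=0$. This gives (4.6). $\square$

4.2.2. *Proof of Proposition* 2. Let $n_k=\lceil\exp\sqrt k\,\rceil$. On the block $n_k\le n\le n_{k+1}$ we abbreviate

$$N=n_{k+1},\qquad h=h_{n_k},\qquad\ell=\log(1/h),\qquad b=\sqrt{2Nh\ell}.$$

All limits are now taken as $k\to\infty$, uniformly over the block, and constants do not depend on $k$. We have $N/n_k\to1$, and (H.i) gives $n_k/N\le h_n/h\le1$. Together with (H.iii), this shows that

$$h_n/h\to1,\qquad b_n/b\to1,\qquad\log k=o(\ell).\tag{4.8}$$

Introduce the seminorm $\sigma(u)=\sqrt{\mu(u^2)/h}$ and the class

$$\mathcal U_k=\{g_{n,z}:g\in\mathcal G_m,\ z\in J,\ n_k\le n\le N\}\subset\mathcal F_m.$$

By (4.1), $\sigma\le C$ on $\mathcal U_k$ for large $k$.

*The net.* Cover $J$ by at most $C/h$ cubes of side $h^{1/d}$, each meeting $J$, and double each cube about its center. Every member of $\mathcal U_k$ vanishes off one of the doubled cubes $D$. For large $k$ these lie in $J_\gamma$, so that $0<P\{Z\in D\}\le Ch$.

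For each $D$, apply (N) to the members of $\mathcal U_k$ that vanish off $D$, with $\varepsilon=1/k$ and $Q$ the law of $Z$ given $Z\in D$. The union of these nets is a nonrandom set $\mathcal N_k\subset\mathcal U_k$ with at most $Ck^\nu/h$ members. Every $u\in\mathcal U_k$ has an approximant $\bar u\in\mathcal N_k$ with

$$\sigma(u-\bar u)\le C/k.\tag{4.9}$$

*The remainder.* We have $u-\bar u\in\mathcal F_{2m}$, and $\log N\le k^2$ for large $k$. Thus Lemma 1, (4.9) and (4.2) show that, almost surely, for all large $k$ and all $n$ in the block,

$$\sup_{u\in\mathcal U_k}|T_n(u-\bar u)|\le C\big(\sqrt{Nh}+\log n\big)=o(b).\tag{4.10}$$

*The bound on the net.* Fix $\delta>0$. For $v\in\mathcal N_k$ put $s=\sigma(v)+\delta$ and $t=2\ell/(bs)$. By (4.3) and the inequality $1+x\le e^x$,

$$Ee^{\pm tT_N(v)}\le\exp\big(N\mu(e^{\pm tv}-1\mp tv)\big)\le\exp\big(\tfrac12Nt^2e^{tM}\mu(v^2)\big).$$

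Doob's inequality for the submartingales $e^{\pm tT_n(v)}$ therefore yields

$$P\Big\{\max_{n\le N}|T_n(v)|\ge bs\Big\}\le2\exp\big(-\ell\{2-e^{tM}\sigma^2(v)/s^2\}\big).\tag{4.11}$$

Here $t\le2\ell/(b\delta)\to0$ and $\sigma(v)/s\le C/(C+\delta)<1$. So there is a $\rho>0$ such that, for large $k$ and every $v\in\mathcal N_k$, the right side of (4.11) is at most $2h^{1+\rho}$. The sum over $\mathcal N_k$ is at most $Ck^\nu h^\rho$, which by (4.8) is eventually less than $k^{-2}$. Hence, almost surely, for all large $k$,

$$\max_{n\le N}|T_n(v)|\le b(\sigma(v)+\delta)\qquad\text{for all }v\in\mathcal N_k.\tag{4.12}$$

Combining (4.9), (4.10) and (4.12), we find that almost surely

$$|T_n(u)|\le b(\sigma(u)+\delta+o(1)),$$

uniformly over $u\in\mathcal U_k$ and $n$ in the block. For $u=g_{n,z}$, (4.1) and (4.8) give $\sigma(u)=\sqrt{f(z)}\,\|g\|_2+o(1)$ uniformly. Dividing by $b_n\sqrt{f(z)}$ shows that the upper limit in Proposition 2 is almost surely at most $\delta/\min_J\sqrt f$. Let $\delta\to0$ along a sequence. $\square$

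4.3. *Proof of Theorem* 1. Apply (F.iii) to the functions $x\mapsto g(-x)$, $g\in\mathcal G$, with $Q$ equal to Lebesgue measure on $I^d$. This shows that $\mathcal G$ is totally bounded in $L_2(I^d)$.

Fix $\delta>0$ and choose a finite $\delta$-net in $\mathcal G$. The Gram–Schmidt procedure gives an orthonormal basis $w=(w_1,\ldots,w_q)$ of its span, each $w_j$ being a finite linear combination of members of $\mathcal G$. (If $q=0$, the terms involving $w$ below are absent.) For $\xi\in L_2(I^d)$ and $g\in\mathcal G$ put

$$\hat\xi=((\xi,w_1),\ldots,(\xi,w_q)),\qquad g^\perp=g-\hat g\cdot w.$$

Then $|\hat\xi|\le\|\xi\|_2$, $|\hat g|\le\kappa$ and $\|g^\perp\|_2\le\delta$.

A single class $\mathcal G_m$ contains all the functions $g^\perp$ and all the functions $a\cdot w$ with $|a|\le1$. By Proposition 2, almost surely, for all large $n$ and all $z\in J$,

$$\sup_{g\in\mathcal G}|L_n(z,g^\perp)|\le2\delta,\qquad|L_n(z,w)|=\sup_{|a|\le1}L_n(z,a\cdot w)\le1+\delta.\tag{4.13}$$

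By linearity,

$$L_n(z,g)-\varphi_\xi(g)=L_n(z,g^\perp)-(g^\perp,\xi)+\hat g\cdot(L_n(z,w)-\hat\xi).$$

Thus, for the same $n$ and $z$ and every $\xi\in G_2(I^d)$ with $\|\xi\|_2\le1$,

$$\|L_n(z,\cdot)-\varphi_\xi\|_{\mathcal G}\le3\delta+\kappa\,|L_n(z,w)-\hat\xi|.\tag{4.14}$$

For part (a), given $z\in J$, take $\xi=(1+\delta)^{-1}L_n(z,w)\cdot w$. By (4.13), $\varphi_\xi\in\mathcal S_0$ and $|L_n(z,w)-\hat\xi|\le\delta$.

For part (b), write $\vartheta=\varphi_\xi$ with $\|\xi\|_2\le1$, so that $|\hat\xi|\le1$. By Proposition 1, almost surely, for all $n$ beyond an index that does not depend on $\vartheta$, there is a $z_n\in J$ with $|L_n(z_n,w)-\hat\xi|\le\delta$.

In both cases the right side of (4.14) is at most $(3+\kappa)\delta$. Taking $\delta=1,1/2,1/3,\ldots$ and discarding the union of the corresponding null sets completes the proof. $\square$
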